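# Strong outerness, tracial Rokhlin towers and Rokhlin dimension one: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella and Hirshberg proved that, for actions of amenable groups on simple nuclear $\mathcal Z$-stable C\*-algebras, strong outerness is equivalent to the weak tracial Rokhlin property and to Rokhlin dimension at most two, after tensoring with $\mathcal Z$ and under hypotheses on the traces. We give a short proof. It uses no W\*-bundles, complemented partitions of unity, dimension drop algebras or theorems of Ocneanu. It needs no hypothesis on the traces and gives the optimal bound one. The same lemmas shorten the proof of equivariant $\mathcal Z$-stability.

## 1. Results and earlier work

Throughout, $G$ is a countable amenable group, $A$ is a separable, simple, unital, nuclear, $\mathcal Z$-stable C\*-algebra with $T(A)\neq\emptyset$, and $\alpha$ is an action of $G$ on $A$. The action is *strongly outer* if, for every $g\ne1$ and every $\alpha_g$-invariant $\tau\in T(A)$, the extension of $\alpha_g$ to $\pi_\tau(A)''$ is outer. The two Rokhlin-type properties are recalled in Sections 5 and 6.

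**Theorem 1.** *The following are equivalent:*

1. *$\alpha$ is strongly outer;*
2. *$\alpha$ has the weak tracial Rokhlin property.*

*If $G$ is residually finite, they are also equivalent to:*

3. *$\dim_{\rm Rok}(\alpha)<\infty$;*
4. *$\dim_{\rm Rok}(\alpha)\le1$.*

*In (2)–(4) one may replace $\alpha$ by $\alpha\otimes\mathrm{id}_{\mathcal Z}$.*

**Theorem 2.** *The action $\alpha$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$.*

### Earlier work

Building on Matui–Sato [MS2] and Liao [L], Gardella and Hirshberg [GH, Theorem A] proved Theorem 1 for $\alpha\otimes\mathrm{id}_{\mathcal Z}$, with the bound $2$. They assumed that $T(A)$ is a Bauer simplex and that the action on $\partial_eT(A)$ has finite orbits and Hausdorff orbit space. When also $\dim\partial_eT(A)<\infty$, they obtained Theorem 2 and the equivalences for $\alpha$ itself [GH, Theorem B, Corollary C].

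Gardella, Hirshberg and Vaccaro [GHV] treated arbitrary trace simplices with orbits of bounded size, again with the bound $2$. Both proofs start from Ocneanu's theory [Oc]. They globalize it over the traces, by W\*-bundles or by equivariant complemented partitions of unity, and then embed model actions on dimension drop algebras.

Szabó and Wouters [SW1] proved a general local-to-global principle for actions with equivariant property $\Gamma$. OpenAI [OAI] established that property using Gaussian quadratic forms, and so proved Theorem 2 as stated here. See [G1] for an account and an extension. Gardella [G2, Corollary B] then showed, by $KK^G$-theoretic classification, that strongly outer actions absorb the Bernoulli shift on $\mathcal Z$. Together with [GH], this already removes the hypotheses on traces from Theorem 1, with the bound $2$.

### What is new

The main contribution is the proof.

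- Ocneanu's theory is replaced, in Theorem 1, by a minimal-norm argument and a second-order Taylor expansion (Lemma 3, Proposition 6).
- The local-to-global step is one application of the minimax theorem, followed by a direct sum (Lemma 5).
- Two Rokhlin towers are given by an explicit formula, using only the non-equivariant property (SI) (Section 6).
- Equivariant property $\Gamma$ comes from the square root of a Følner average of one small projection (Lemma 4).

To my knowledge the bound $1$ is new in this generality. It is optimal: if $A=\mathcal Z$ and $G$ has a proper subgroup of finite index, dimension $0$ would produce nontrivial projections.

Gaussian constructions in central sequence algebras occur in [OAI] and, for factors, in [N]. Other borrowed ideas are credited where they are used.

## 2. Notation and standard facts

Fix a free ultrafilter $\omega$. Let $A_\omega$ be the norm ultrapower, and let $T_\omega$ be the set of limit traces $(a_n)\mapsto\lim_\omega\tau_n(a_n)$, where $\tau_n\in T(A)$. Put
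$$\|a\|_{2,u}=\sup_{\tau\in T_\omega}\|a\|_{2,\tau},\qquad J=\{a\in A_\omega:\|a\|_{2,u}=0\},\qquad A^\omega=A_\omega/J.$$
All induced actions are denoted by $\alpha$.

A *base* is a separable $G$-invariant C\*-subalgebra $B\subset A^\omega$ containing $A$. On $A^\omega\cap B'$ define the seminorm
$$|z|_B=\sup\{|\tau(yz)|:\ \tau\in T_\omega,\ y\in B,\ \|y\|\le1\}.$$
It is invariant under $\alpha$ and under adjoints, is at most $\|z\|_{2,u}$, and vanishes on commutators of elements of $A^\omega\cap B'$.

*Saturation* means Kirchberg's $\varepsilon$-test [KR, Lemma 3.1], in the following form. Take countably many bounded variables and countably many conditions of the form $\|P\|=0$ (in $A_\omega$), $\|P\|_{2,u}=0$, or $\sup_{\tau\in T_\omega}|\tau(P)|=0$. Here $P$ is a \*-polynomial in the variables, their translates and constants. If any finitely many conditions can be satisfied approximately, then all can be satisfied exactly.

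In particular, the unit ball of $A^\omega$ is $\|\cdot\|_{2,u}$-complete. So a unital homomorphism $C(\Omega)\to A^\omega$ that pulls every limit trace back to the same measure $\mu$ extends to $L^\infty(\Omega,\mu)$.

For $\tau\in T(A)$ let $N_\tau=(\bigoplus_g\pi_\tau\circ\alpha_g)(A)''$. Both $\alpha$ and $\tau$ extend normally to $N_\tau$. Any convex combination $\sigma=\sum_gt_g\,\tau\circ\alpha_g$ with all $t_g>0$ is a faithful normal trace on $N_\tau$, and $\tau\le\sigma/t_1$.

Besides textbook tools, Theorem 1 uses four published facts. None concerns actions on operator algebras.

**(F1)** An injective type $\mathrm{II}_1$ von Neumann algebra $N$ with separable predual is isomorphic to $Z(N)\bar\otimes\mathcal R$ ([C]; [T, Chapter XVI]). This applies to each $N_\tau$.

**(F2)** By $\mathcal Z$-stability, $A^\omega\cap B'$ contains a unital copy of $M_k$ for every base $B$ and every $k$ (see [CETWW, Proposition 2.3] and its proof).

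**(F3)** $A$ has property (SI) ([MS1] with [R]; see also [KR]). That is, let $d,f\in A_\omega\cap A'$ be positive contractions with $d\in J$ and $\inf_{r\ge1}\inf_{\tau\in T_\omega}\tau(f^r)>0$. Then some $s\in A_\omega\cap A'$ satisfies $s^*s=d$ and $fs=s$.

**(F4)** For finite $K\subset G$ and $\delta>0$, the group $G$ can be partitioned into right translates of finitely many finite $(K,\delta)$-invariant sets [DHZ]. Here $S$ is $(K,\delta)$-invariant if $|S\cap\bigcap_{g\in K}gS|\ge(1-\delta)|S|$.

## 3. Three lemmas

The first lemma is a central limit theorem. It turns control of two moments into control of all words.

**Lemma 3.** *Let $c:G\to\mathbb R$ be positive definite. Suppose that for every finite $K\subset G$ and $\varepsilon>0$ there is a constant $C$ such that, for every base $B$, some self-adjoint $x\in A^\omega\cap B'$ satisfies*
$$\|x\|\le C,\qquad |x|_B=0,\qquad |x\alpha_g(x)-c(g)|_B\le\varepsilon\quad(g\in K).$$
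*Then there is a unitary $u\in A^\omega\cap A'$ such that every word $w(u)=\alpha_{g_1}(u)^{k_1}\cdots\alpha_{g_r}(u)^{k_r}$, with $k_i\in\mathbb Z$, satisfies*
$$|w(u)-e^{-\kappa(w)}|_A=0,\qquad\text{where }\ \kappa(w)=\tfrac12\sum_{i,j}k_ik_j\,c(g_i^{-1}g_j).$$

*Proof.* By saturation it suffices to treat finitely many words approximately. Let $K$ contain all the elements $g_i^{-1}g_j$ arising from them, and fix $\varepsilon$. For $x$ as in the hypothesis and $0<t\le1$, expanding the exponentials to second order gives
$$\big|w(e^{itx})-(1-t^2\kappa(w))\big|_B\le L\varepsilon t^2+L't^3.\tag{1}$$
Here $L$ depends only on $w$, and $L'$ only on $w$ and $C$.

Let $n$ be large and $t=n^{-1/2}$. Put $B_0=A$. For $j=1,\dots,n$, choose $x_j$ for the base $B_{j-1}$, and let $B_j$ be the base generated by $B_{j-1}$ and $x_j$. Put $u_j=e^{itx_j}$ and $u=u_1\cdots u_n$.

All translates of $u_j$ commute with $B_{j-1}$, so $w(u)=w(u_1)\cdots w(u_n)$. For a contraction $y\in A$, the element $y\,w(u_1)\cdots w(u_{j-1})$ is a contraction in $B_{j-1}$. We can therefore use (1) to remove the factors from $\tau(y\,w(u))$ one at a time, starting with the last. This gives
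$$\big|w(u)-(1-\kappa(w)/n)^n\big|_A\le L\varepsilon+L'n^{-1/2}.$$
Take $\varepsilon$ small and then $n$ large. ∎

Let $\gamma$ be the probability measure on $\mathbb T$ with Fourier coefficients $e^{-k^2/2}$. It is the image of the standard Gaussian under $s\mapsto e^{is}$, so it has no atoms.

**Lemma 4** (equivariant property $\Gamma$). *For each $n$ there are $G$-invariant projections $p_1,\dots,p_n\in A^\omega\cap A'$ with sum $1$ and $|p_i-\frac1n|_A=0$.*

For an action $\alpha\otimes\mathrm{id}_{\mathcal Z}$, which is the case needed for [GH, Theorem A], this is immediate: take projections of trace $1/n$ in $\mathcal Z^\omega\cap\mathcal Z'=\mathcal R^\omega\cap\mathcal R'$. The general statement is due to [OAI].

*Proof.* We verify the hypothesis of Lemma 3 for $c\equiv1$. Given $K$ and $0<\delta<1$, choose a nonempty finite $F\subset G$ with $|gF\triangle F|\le\delta^2|F|$ for $g\in K$, and an integer $k\ge|F|/\delta^2$.

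Let $B$ be a base and $D=A^\omega\cap B'$. Using (F2), let $p$ be a minimal projection of a unital copy of $M_k$ in $D$, and put
$$b=\frac{k}{|F|}\sum_{h\in F}\alpha_h(p).$$
Let $\rho\in T(D)$. Each $\alpha_h(p)$ has trace $1/k$, so $\rho(b)=1$. The Powers–Størmer inequality gives
$$\|\alpha_g(b^{1/2})-b^{1/2}\|_{2,\rho}^2\le\rho(|\alpha_g(b)-b|)\le\delta^2\qquad(g\in K).$$
The support of $b$ in $\pi_\rho(D)''$ has trace at most $|F|/k\le\delta^2$. So $\rho(b^{1/2})\le\delta$ by Cauchy–Schwarz.

The positive and negative parts of a bounded hermitian tracial functional are tracial. By Hahn–Banach, as in [CP], there is therefore a self-adjoint sum of commutators $x\in D$ with $\|x-b^{1/2}\|\le2\delta$. Then $|x|_B=0$ and $\|x\|\le\sqrt k+2$, a bound independent of $B$.

For $g\in K$, the elements $x$ and $\alpha_g(x)$ lie within $2\delta$ and $3\delta$ of the unit vector $b^{1/2}\in L^2(D,\rho)$. Hence $|\rho(x\alpha_g(x))-1|\le11\delta$ for all $\rho\in T(D)$. For a positive contraction $y\in B$, the functional $\tau(y\,\cdot)$ on $D$ is positive, tracial and of norm at most $1$. Splitting a general contraction into four positive ones gives $|x\alpha_g(x)-1|_B\le44\delta$.

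Let $u$ be given by Lemma 3. The unitary $u^*\alpha_g(u)$ has value $1$ under every limit trace, so $u$ is invariant. Also $|u^k-e^{-k^2/2}|_A=0$ for all $k\in\mathbb Z$. Hence $|f(u)-\int f\,d\gamma|_A=0$ for all $f\in L^\infty(\mathbb T,\gamma)$. Take $p_i=1_{I_i}(u)$, where $I_1,\dots,I_n$ partition $\mathbb T$ into sets of measure $1/n$. ∎

Below, a *random* element takes finitely many values, and $\mathbb E$ is its expectation. Squared norms of tuples are summed over the entries.

**Lemma 5** (gluing). *Let $\mathcal P$ be a countable set of \*-polynomials with scalar coefficients in a finite tuple of variables and its $G$-translates. For finite sets $Y\subset A$ and $\mathcal P_0\subset\mathcal P$, put*
$$\Phi(\tau,x)=\sum_{y\in Y}\mathbb E\,\|[x,y]\|_{2,\tau}^2+\sum_{P\in\mathcal P_0}\|\mathbb E\,P(x)\|_{2,\tau}^2.$$
*Suppose that, for all $Y$, $\mathcal P_0$ and $\tau\in T(A)$, the infimum of $\Phi(\tau,x)$ over random tuples $x$ of contractions in $N_\tau$ is $0$. Then for every base $B$ there is a tuple $v$ of contractions in $A^\omega\cap B'$ with $|P(v)|_B=0$ for all $P\in\mathcal P$.*

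*Proof.* Fix $\mathcal P_0$, a finite set $Y$ of contractions, and $\varepsilon>0$. By Kaplansky's density theorem, the infimum is still $0$ over random tuples of contractions in $A$.

The function $\Phi$ is continuous and affine in $\tau\in T(A)$, and convex in the law of $x$. By the minimax theorem [F], a single $x$ satisfies $\max_\tau\Phi(\tau,x)<\varepsilon^2$. After perturbing the probabilities, we may assume that $x$ is uniformly distributed on a list $x_1,\dots,x_n$.

Take $p_i$ from Lemma 4 and put $\bar x=\sum_ip_ix_i$. The $p_i$ are invariant and commute with $A$, so $P(\bar x)=\sum_ip_iP(x_i)$. Thus, for $y\in A$ and $\tau\in T_\omega$,
$$\tau(yP(\bar x))=\tau(y\,\mathbb EP(x)),\qquad\|[\bar x,y]\|_{2,\tau}^2=\mathbb E\|[x,y]\|_{2,\tau}^2.$$
A suitable term of a sequence representing $\bar x$ is therefore a tuple $a$ of contractions in $A$ with
$$\|[a,y]\|_{2,u}<\varepsilon,\qquad\sup_{\tau\in T(A)}|\tau(yP(a))|<\varepsilon\qquad(y\in Y,\ P\in\mathcal P_0).$$

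Now represent a dense sequence $y^{(1)},y^{(2)},\dots$ in the unit ball of $B$ by sequences of contractions $(y^{(i)}_m)_m$. Choose $a_m$ as above for $Y=\{y_m^{(1)},\dots,y_m^{(m)}\}$, the first $m$ polynomials, and $\varepsilon=1/m$. Put $v=(a_m)_m$. ∎

## 4. Embedding measure-preserving actions

Let $G$ act on $\mathbb T^G$ by $(h\theta)_g=\theta_{h^{-1}g}$. On functions we use the action $(hf)(x)=f(h^{-1}x)$.

**Proposition 6.** *If $\alpha$ is strongly outer, there is an equivariant unital homomorphism $L^\infty(\mathbb T^G,\gamma^{\otimes G})\to A^\omega\cap A'$ that pulls every limit trace back to $\gamma^{\otimes G}$.*

*Proof.* Fix $\tau\in T(A)$. Put $N=N_\tau$, with its faithful trace $\sigma$.

*Step 1. If $g\neq1$ and $z\in N$ satisfies $az=z\alpha_g(a)$ for all $a\in N$, then $z=0$.*

Both $z^*z$ and $zz^*$ are central. So in the polar decomposition $z=v|z|$, the projection $q=v^*v=vv^*$ is central, and $q\alpha_g(a)=v^*av$ for $a\in N$. Suppose $q\ne0$. Then $\rho=\sigma(q\,\cdot)/\sigma(q)$ is an $\alpha_g$-invariant trace on $A$, and $\alpha_g$ is implemented by $v^*$ on $\pi_\rho(A)''\cong qN$. This contradicts strong outerness.

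*Step 2. Let $M\subset N$ be a unital matrix subalgebra. The conclusion of Step 1 still holds if $az=z\alpha_g(a)$ is assumed only for $a\in M'\cap N$.*

Let $(e_{ij})$ be matrix units for $M$. For fixed $j,l$ put $z'=\sum_ie_{ij}\,z\,\alpha_g(e_{li})$. Then $az'=z'\alpha_g(a)$ for $a\in M$ and for $a\in M'\cap N$, hence for all $a\in N$. So $z'=0$, and $e_{jj}\,z\,\alpha_g(e_{ll})=e_{jl}z'=0$. Summing over $j$ and $l$ gives $z=0$.

*Step 3. A random unitary.*

Let $Y\subset A$ and $K\subset G\setminus\{1\}$ be finite. By (F1), choose $M$ so that $Y$ lies as close as we like to the span of $M\,Z(N)$ in $\|\cdot\|_{2,\tau}$. Then every unitary of $M'\cap N$ almost commutes with $Y$.

We use the minimal-norm argument familiar from Popa's work. In the Hilbert space $L^2(N,\sigma)^K$, take the closed convex hull of the tuples $(v\alpha_g(v)^*)_{g\in K}$, where $v$ runs over the unitaries of $M'\cap N$. It consists of tuples of contractions in $N$, and it is invariant under the isometries $(z_g)\mapsto(vz_g\alpha_g(v)^*)$. Its unique element of minimal norm is fixed by these isometries, so it is $0$ by Step 2.

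Hence there is a random unitary $v\in M'\cap N$ with $\|\mathbb E\,v\alpha_g(v)^*\|_{2,\tau}$ as small as we like for $g\in K$. Multiplying $v$ by an independent, uniformly random cube root of unity, we also get $\mathbb Ev=0$ and $\mathbb E\,v\alpha_g(v)=0$ for all $g$.

*Step 4. Conclusion.*

By Lemma 5, for every base $B$ there is a contraction $v\in A^\omega\cap B'$ with
$$|v|_B=|v\alpha_g(v)|_B=|v\alpha_g(v)^*-\delta_{g,1}|_B=0\qquad(g\in G).$$
Put $x=(v+v^*)/\sqrt2$. Since $|\cdot|_B$ respects adjoints and vanishes on commutators, $|x|_B=0$ and $|x\alpha_g(x)-\delta_{g,1}|_B=0$.

Apply Lemma 3 with $c(g)=\delta_{g,1}$ to obtain $u$. A group commutator of two translates of $u$ has $\kappa=0$. It thus has value $1$ under all limit traces, and so equals $1$. The translates of $u$ therefore commute, and
$$\tau\Big(\prod_g\alpha_g(u)^{k_g}\Big)=\prod_ge^{-k_g^2/2}$$
for all $\tau\in T_\omega$ and all finitely supported $(k_g)$. Send the $g$-th coordinate function to $\alpha_g(u)$ and extend to $L^\infty$. ∎

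**Proposition 7.** *Let $\alpha$ be strongly outer, and let $X$ be a compact metrizable $G$-space with an invariant probability measure $\nu$. There is an equivariant positive linear contraction $\varphi:C(X)\to A_\omega\cap A'$ such that, for all $f,f'\in C(X)$, $r\ge1$ and $\tau\in T_\omega$,*
$$\varphi(f)\varphi(f')=\varphi(1)\varphi(ff'),\qquad1-\varphi(1)\in J,\qquad\tau(\varphi(f)^r)=\int f^r\,d\nu.$$
*In particular, $\varphi$ preserves orthogonality, and its values commute.*

*Proof.* We first work modulo $J$, using the familiar device of choosing the smallest random label.

Since $\gamma$ has no atoms, some Borel map $\mathbb T\to[0,1]\times X$ sends $\gamma$ to $\mathrm{Leb}\times\nu$. Applying it coordinatewise to $\theta\in\mathbb T^G$ gives independent labels $(r_g,x_g)_{g\in G}$. For a nonempty finite $F\subset G$, put $\psi(\theta)=g\cdot x_g$, where $g$ is the almost surely unique element of $F$ with smallest $r_g$.

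Then $\psi$ has law $\nu$. Moreover $\psi(h\theta)=h\psi(\theta)$ whenever the smallest label on $F\cup h^{-1}F$ occurs in $F\cap h^{-1}F$. This has probability $|F\cap h^{-1}F|/|F\cup h^{-1}F|$, which tends to $1$ along a Følner sequence.

Compose $f\mapsto f\circ\psi$ with the map of Proposition 6 and apply saturation. We get an equivariant unital homomorphism $\pi:C(X)\to A^\omega\cap A'$ that pulls every limit trace back to $\nu$.

We lift $\pi$ by the $\sigma$-ideal argument of [KR]. Let $C\subset A_\omega$ be a separable invariant C\*-algebra that contains $A$ and whose image in $A^\omega$ contains $\pi(C(X))$. Take an approximate unit of $C\cap J$ that is quasicentral in $C$. Its average over any fixed Følner set is again such an approximate unit, and is almost invariant. By saturation there is an invariant positive contraction $d\in J\cap C'$ with $(1-d)(C\cap J)=0$.

Put $\varphi(f)=(1-d)\tilde f$, where $\tilde f\in C$ is any lift of $\pi(f)$. Since $1-d$ annihilates $C\cap J$, this is well defined, linear, positive and equivariant, and its values commute with $A$. The three identities follow because $\varphi(1)=1-d$ commutes with $C$ and $\varphi$ lifts $\pi$. ∎

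## 5. The weak tracial Rokhlin property

Let $\mathcal S=(S_1,\dots,S_N)$ be nonempty finite subsets of $G$. Following [GH, Definition 3.4], *towers of shape $\mathcal S$* are positive contractions $f_{\ell,g}\in A_\omega\cap A'$, for $1\le\ell\le N$ and $g\in S_\ell$, such that:

- (a) $\alpha_{gh^{-1}}(f_{\ell,h})=f_{\ell,g}$ for $g,h\in S_\ell$;
- (b) the $f_{\ell,g}$ are pairwise orthogonal;
- (c) all translates of all the $f_{\ell,g}$ commute;
- (d) $1-\sum_{\ell,g}f_{\ell,g}\in J$;
- (e) $\tau(f_{\ell,g})$ is positive and independent of $\tau\in T(A)$ and $g\in S_\ell$.

A *tiling* by $\mathcal S$ is a set $\mathcal T\subset\{1,\dots,N\}\times G$ such that the sets $S_\ell c$, for $(\ell,c)\in\mathcal T$, partition $G$. The tilings form a compact metrizable $G$-space $X_{\mathcal S}$, with $h\mathcal T=\{(\ell,ch^{-1}):(\ell,c)\in\mathcal T\}$. The clopen sets
$$U_{\ell,g}=\{\mathcal T:(\ell,g^{-1})\in\mathcal T\}$$
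satisfy $hU_{\ell,g}=U_{\ell,hg}$. Those with $g\in S_\ell$ partition $X_{\mathcal S}$, according to which tile covers the identity.

Call $\mathcal S$ a *tiling family* if $X_{\mathcal S}$ has an invariant probability measure $\nu$ with $\nu(U_{\ell,1})>0$ for all $\ell$.

**Proposition 8.** *If towers of shape $\mathcal S$ exist, then $\mathcal S$ is a tiling family. If $\alpha$ is strongly outer, towers exist for every tiling family.*

*Proof.* For the second statement, apply Proposition 7 to $(X_{\mathcal S},\nu)$ and put $f_{\ell,g}=\varphi(1_{U_{\ell,g}})$. Conditions (a)–(e) are immediate, and (e) holds for all limit traces.

For the first, the images of the $f_{\ell,g}$ in $A^\omega$ are projections with sum $1$, by (b) and (d). By (a) they have the form $\alpha_g(p_\ell)$. By (c) the translates of the $p_\ell$ generate a commutative algebra. A character $\chi$ of this algebra gives the tiling $\{(\ell,c):\chi(\alpha_{c^{-1}}(p_\ell))=1\}$, and this assignment is continuous and equivariant. An invariant trace on $A$, which exists by amenability, thus gives an invariant measure on $X_{\mathcal S}$. It charges each $U_{\ell,1}$ by (e). ∎

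There are two versions of the *weak tracial Rokhlin property*.

- **Strong form.** Towers exist for every tiling family.
- **Weak form** [GHV]. For all $K$ and $\delta$, some family of $(K,\delta)$-invariant sets admits elements satisfying (a), (b), (d) and (e), the last for all limit traces.

The definition in [GH] asks for towers for every "paving family". By Proposition 8 this can only mean tiling families, so the strong form is the strongest satisfiable reading. It cannot include all approximate pavings: for $n\ge3$, the complement of a point in $\mathbb Z/n$ paves up to an error $1/n$, but does not tile.

Tiling families of $(K,\delta)$-invariant sets always exist. Indeed, (F4) gives such shapes with $X_{\mathcal S}\ne\emptyset$, amenability gives an invariant measure, and we discard the shapes of measure zero. So by Proposition 8, strong outerness implies both forms. This proves (1)⇒(2).

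## 6. Rokhlin dimension at most one

Recall that $\dim_{\rm Rok}(\alpha)\le k$ means the following. For every normal subgroup $H$ of finite index, there are positive contractions $f^{(i)}_q\in A_\omega\cap A'$, for $0\le i\le k$ and $q\in G/H$, with
$$\alpha_g(f^{(i)}_q)=f^{(i)}_{gq},\qquad f^{(i)}_qf^{(i)}_{q'}=0\quad(q\ne q'),\qquad\sum_{i,q}f^{(i)}_q=1.$$

We prove (1)⇒(4). Proposition 7 gives one tower with a remainder in $J$, and we absorb the remainder into a second tower. Averaging the elements supplied by (SI) is an idea of Matui and Sato [MS2]. Shifting copies of the trivial representation comes from the matrix example in [GH, Proposition 4.5].

Let $Q=G/H$ and $n=|Q|$. Fix $m\in\mathbb N$ and a finite set $K\subset G$ containing $1$, and put $\varepsilon=m^{-2}$.

**Almost equivariant vectors.** There are finitely supported unit vectors $\xi_q\in\ell^2(G)$, with $\xi_q$ supported in the coset $q$, such that
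$$\|g\xi_q-\xi_{gq}\|<\varepsilon\qquad(g\in K,\ q\in Q).$$
To see this, choose representatives $r_q\in q$ and put $\xi_q=r_q\xi$. Here $\xi\in\ell^2(H)$ is a finitely supported unit vector that is almost invariant under the finitely many elements $r_{gq}^{-1}gr_q$ of the amenable group $H$. Let $E=K\cdot\bigcup_q\operatorname{supp}\xi_q$.

**One tower and its remainder.** Apply Proposition 7 to $X=Q\times\mathbb T^G$, with the diagonal action and Haar measure. Put
$$f_q=\varphi(1_{\{q\}\times\mathbb T^G}),\qquad d=1-\sum_qf_q\in J.$$
The $f_q$ are orthogonal, $\alpha_g(f_q)=f_{gq}$, and $d$ is invariant. If $d=0$ we are done, so assume $d\neq0$.

Choose $m$ points of $\{H\}\times\mathbb T^G$ whose $m|E|$ translates by $E$ are distinct. Around them choose continuous functions $k_1,\dots,k_m:X\to[0,1]$, supported in $\{H\}\times\mathbb T^G$ and each equal to $1$ on a nonempty open set. Take the supports so small that the functions $gk_j$, for $g\in E$ and $1\le j\le m$, are pairwise orthogonal.

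Haar measure has full support, so $\inf_{r,\tau}\tau(\varphi(k_j)^r)>0$. By (F3) there are $s_j\in A_\omega\cap A'$ with
$$s_j^*s_j=d,\qquad\varphi(k_j)s_j=s_j.$$
Since $\varphi(gk_j)\le f_{gH}\le1-d$, we have $f_{gH}\,\alpha_g(s_j)=\alpha_g(s_j)$ and $d^{1/2}\alpha_g(s_j)=0$.

Consider the elements $d^{1/2}$ and $\alpha_g(s_j)$, for $g\in E$ and $1\le j\le m$. Each satisfies $a^*a=d$, and any two different ones satisfy $a^*b=0$. They are thus an orthonormal basis of their linear span $V$, for the inner product defined by $b^*a=\langle a,b\rangle d$. On $V$ the C\*-norm is at most the Hilbert norm.

**Two towers.** For $q\in Q$ and $1\le j\le m$, define elements of $V$ by
$$x_{q,j}=\sum_g\xi_q(g)\,\alpha_g(s_j),\qquad y_0=d^{1/2},\qquad y_j=\frac1{\sqrt n}\sum_qx_{q,j},\qquad z_{q,j}=x_{q,j}+\frac{y_{j-1}-y_j}{\sqrt n}.$$
The $x_{q,j}$ together with $y_0$ are orthonormal. The vectors $x_{q,j}-y_j/\sqrt n$ are orthogonal to $y_0,\dots,y_m$, and their sum over $q$ is $0$.

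So the unitary of $V$ that cyclically shifts $y_j\mapsto y_{j-1}$ and fixes $\{y_0,\dots,y_m\}^\perp$ sends $x_{q,j}$ to $z_{q,j}$. Hence the $z_{q,j}$ are orthonormal too. Expanding the products gives
$$\sum_qz_{q,j}z_{q,j}^*-\sum_qx_{q,j}x_{q,j}^*=y_{j-1}y_{j-1}^*-y_jy_j^*.\tag{2}$$

With $\lambda_j=(m+1-j)/m$, put
$$a_q=f_q-\sum_{j=1}^m\lambda_j\,x_{q,j}x_{q,j}^*,\qquad b_q=\sum_{j=1}^m\lambda_j\,z_{q,j}z_{q,j}^*.$$

*Orthogonality.* By orthonormality, the $b_q$ are pairwise orthogonal positive contractions. The sum subtracted from $f_q$ is a positive contraction on which $f_q$ acts as a unit. So $0\le a_q\le f_q$, and the $a_q$ are pairwise orthogonal as well.

*Sum.* By (2) and $y_0y_0^*=d$, the sum telescopes:
$$\sum_q(a_q+b_q)=1-d+\sum_{j=1}^m\lambda_j\,(y_{j-1}y_{j-1}^*-y_jy_j^*)=1-\frac1m\sum_{j=1}^my_jy_j^*.$$
This is within $1/m$ of $1$, because the $y_jy_j^*$ are orthogonal contractions.

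*Equivariance.* For $g\in K$ we have $\alpha_g(x_{q,j})=\sum_h(g\xi_q)(h)\,\alpha_h(s_j)\in V$. Hence
$$\|\alpha_g(x_{q,j})-x_{gq,j}\|\le\varepsilon,\qquad\|\alpha_g(y_j)-y_j\|\le\sqrt n\,\varepsilon,\qquad\|\alpha_g(z_{q,j})-z_{gq,j}\|\le3\varepsilon.$$
So $\|\alpha_g(a_q)-a_{gq}\|$ and $\|\alpha_g(b_q)-b_{gq}\|$ are at most $6m\varepsilon=6/m$.

Since $m$ and $K$ are arbitrary, saturation gives two exact towers. Thus $\dim_{\rm Rok}(\alpha)\le1$. ∎

## 7. End of the proof of Theorem 1

We have proved (1)⇒(2) and (1)⇒(4), and (4)⇒(3) is trivial.

Suppose (1) fails. Then $\alpha_g=\operatorname{Ad}v$ on $\pi_\tau(A)''$ for some $g\neq1$ and some $\alpha_g$-invariant $\tau$. Approximating $v$ in $\|\cdot\|_{2,\tau}$ by elements of $A$ shows that $\|\alpha_g(f)-f\|_{2,\tau}=0$ for every $f\in A_\omega\cap A'$. For positive $f$ we get $\tau(f^2)=\tau(f\alpha_g(f))$, and therefore
$$f\alpha_g(f)=0\quad\Longrightarrow\quad\tau(f)=0.\tag{3}$$

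Either form of (2) provides towers whose first shape $S_1$ is $(\{g\},\frac12)$-invariant. Then $h,gh\in S_1$ for some $h$. By (a), (b) and (3), $\tau(f_{1,h})=0$, contradicting (e). So (2) fails.

If $G$ is residually finite, choose a normal subgroup $H$ of finite index with $g\notin H$. Then $gq\ne q$ for all $q\in G/H$. By (3), every element of a Rokhlin tower over $G/H$ has trace $0$, so finitely many towers cannot sum to $1$. Thus $\dim_{\rm Rok}(\alpha)=\infty$.

Finally, the equivalences apply equally to the action $\alpha\otimes\mathrm{id}_{\mathcal Z}$ on $A\otimes\mathcal Z$. It remains to see that this action is strongly outer exactly when $\alpha$ is. Every trace on $A\otimes\mathcal Z$ has the form $\tau\otimes\tau_{\mathcal Z}$, with weak closure $\pi_\tau(A)''\bar\otimes\mathcal R$. A unitary implementing $\alpha_g\otimes\mathrm{id}$ commutes with $1\otimes\mathcal R$, so it lies in $\pi_\tau(A)''\otimes1$ and implements $\alpha_g$. The converse is clear. ∎

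## 8. Proof of Theorem 2

No outerness is assumed here, and we use two more published results. They are the general forms of the outside results used for [GH, Theorem B], namely Ocneanu's McDuff theorem and Sato's equivariant property (SI) with the Matui–Sato absorption argument. Neither was used above.

**(F5)** Let $G$ act on a finite von Neumann algebra $N\cong N\bar\otimes\mathcal R$ with separable predual. Then for every $k$ there is a unital homomorphism $M_k\to(N^\omega\cap N')^G$ ([Oc]; [SW2, Theorems A and 5.4]).

**(F6)** The action $\alpha$ has equivariant property (SI) [Sz, Theorem B]. Consequently, it is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$ provided there are unital homomorphisms $M_k\to(A^\omega\cap A')^G$ for all $k$ [SW1, Theorem 5.4].

What remains is to pass from one trace at a time to all traces at once. This is the step for which [GH] used W\*-bundles over a finite-dimensional base.

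Fix $k$ and take variables $(e_{ij})_{i,j\le k}$. Let $\mathcal P$ consist of the polynomials $R^*R$, where $R$ is one of
$$e_{ij}e_{lm}-\delta_{jl}e_{im},\qquad e_{ij}^*-e_{ji},\qquad1-\sum_ie_{ii},\qquad\alpha_g(e_{ij})-e_{ij}.$$
By (F1) and (F5), the hypothesis of Lemma 5 holds in every $N_\tau$, with non-random tuples. The lemma gives a tuple in $A^\omega\cap A'$ with $\tau(R^*R)=0$ for all these $R$ and all $\tau\in T_\omega$. This tuple is a unital system of invariant matrix units, and (F6) completes the proof. ∎
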